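# A proof of Li's conjecture on the multicolour Ramsey numbers of odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $\ell\ge2$ we prove that
$$R_k(C_{2\ell+1})\le (k!)^{1/\ell}\exp\big(-\Omega_\ell(k/\log k)\big).$$
This improves the best known upper bound by a factor of more than $(2\ell-1)^k$. It proves Li's 2009 conjecture that $R_k(C_{2\ell+1})=o((k!)^{1/\ell})$. We also prove an explicit bound for all $k$ and $\ell$, which gives $R_k(C_{2\ell+1})=\ell\,(2+o(1))^k$ whenever $k\to\infty$ and $\ell/\log k\to\infty$.

## 1. Introduction

The Ramsey number $R_k(H)$ is the least $n$ such that every $k$-colouring of the edges of $K_n$ contains a monochromatic copy of $H$. Bondy and Erdős [2] and Erdős and Graham [6] showed that
$$\ell2^k+1\le R_k(C_{2\ell+1})\le 2\ell\,(k+2)!.$$
Jenssen and Skokan [8] proved that the lower bound is exact when $k$ is fixed and $\ell$ is large. For fixed $\ell$, Steiner [13] recently showed that the growth in $k$ is superexponential.

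For fixed $\ell\ge2$, the upper bound has been improved as follows.

| Authors | Upper bound on $R_k(C_{2\ell+1})$ |
|---|---|
| Li [9] for $\ell=2$; Lin and Chen [10] for all $\ell\ge 2$ | $C(\ell)^k\sqrt{k!}$ |
| Axenovich, Cames van Batenburg, Janzer, Michel and Rundström [1] | $(4\ell-2)^k k^{k/\ell}+1$ |
| Miyazaki, Mulrenin, Pohoata and Zheng [12] | $(4\ell-2)^k(k!)^{1/\ell}+1$ |
| Huang, Yang and Chen [7] | $(2\ell-1)^k(k!)^{1/\ell}\exp\big((1+o(1))k^{1-1/\ell}\big)$ |

Li [9] conjectured that $R_k(C_{2\ell+1})=o((k!)^{1/\ell})$ as $k\to\infty$; see also the introductions of [1] and [7]. All the bounds above miss this by at least an exponential factor. We prove the conjecture for every $\ell\ge2$.

**Theorem 1.** *For every $\ell\ge2$ there is $\delta_\ell>0$ such that, for all sufficiently large $k$,*
$$R_k(C_{2\ell+1})\le (k!)^{1/\ell}\exp\Big(-\delta_\ell\,\frac{k}{\log k}\Big).$$

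The exponent $1/\ell$ is the same as in [1, 7, 12]. What is new is that the exponentially growing factor is replaced by one that tends to zero.

Our second result holds for all values of the parameters.

**Theorem 2.** *For all integers $k,\ell\ge1$,*
$$R_k(C_{2\ell+1})\le 4\ell k\,\big(1+k^{1/\ell}\big)^{k+1}.$$

With the lower bound $\ell2^k+1$, this gives $R_k(C_{2\ell+1})=\ell\,(2+o(1))^k$ whenever $k\to\infty$ and $\ell/\log k\to\infty$. It also gives $R_k(C_{2\ell+1})=O(k\ell2^k)$ as soon as $\ell\ge k\log k$. Łuczak, Simonovits and Skokan [11] obtained a bound of that order for fixed $k$ and $\ell\to\infty$.

**Method.** We build on the weighting argument of [1]. There one deletes vertices so that other vertices lose a colour, and a vertex gains weight whenever it loses a colour. We use factorial weights as in [12] and single distance layers as in [7]. There are two new ingredients.

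1. Earlier proofs pass to an independent subset of a distance layer, which costs a factor of at least $2\ell-1$ for each colour. We keep the whole layer. The edges left inside it form a graph of bounded degeneracy, and all these edges together cost only a polynomial factor.

2. We group the vertices by their sets of remaining colours, and maximise the sum of the $q$-th powers of the group weights, with $q$ slightly below $1$. If typical vertices have noticeably different sets of colours, then each colour is confined to a smaller part of the graph, which makes deletions cheaper. If they have nearly the same sets, then a deletion around a single neighbourhood moves weight into very light groups, and the exponent $q<1$ rewards this.

All logarithms are natural.

## 2. Sparse sets

In a graph $G$, let $L_i(w)$ and $B_i(w)$ be the sets of vertices at distance exactly $i$ and at most $i$ from $w$, respectively. Call a graph *sparse* if each of its nonempty subgraphs has a vertex of degree at most $2\ell-1$. Subgraphs and disjoint unions of sparse graphs are sparse. A sparse graph has an orientation with all out-degrees at most $2\ell-1$.

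The first lemma uses a standard breadth-first search argument; compare [3, 5, 14].

**Lemma 3.** *If $G$ has no $C_{2\ell+1}$, then $G[L_i(w)]$ is sparse for every vertex $w$ and every $0\le i\le\ell$.*

*Proof.* Otherwise $G[L_i(w)]$ contains a connected subgraph $H$ of minimum degree at least $2\ell$. In a breadth-first search tree rooted at $w$, let $z$ be the lowest common ancestor of $V(H)$. It lies $h$ levels above $L_i(w)$, where $1\le h\le\ell$.

Split $V(H)$ into two nonempty *sides*: the vertices in one branch below $z$, and the rest. Two vertices on different sides are joined by a tree path of length $2h$ whose interior avoids $L_i(w)$. Put $t=2\ell+1-2h$, an odd number with $1\le t\le 2\ell-1$. Since $G$ has no $C_{2\ell+1}$, every path of length $t$ in $H$ has both ends on the same side.

Suppose $x\ne x'$ have a common neighbour $y$ in $H$. The graph $H-\{x,x'\}$ has minimum degree at least $t-1$, so it contains a path of length $t-1$ starting at $y$. Prefixing this path by $x$ and by $x'$ shows that $x$ and $x'$ are on the same side.

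Any edge $x_0x_1$ of $H$ extends greedily to a path $x_0x_1\dots x_t$. By the previous paragraph, $x_1,x_3,\dots,x_t$ are on the same side. So are $x_0$ and $x_t$. Hence no edge of $H$ joins the two sides, which contradicts connectivity. ∎

The next lemma needs $\ell\ge2$. Its proof uses a familiar random-priority construction; compare [4].

**Lemma 4.** *Let $\ell\ge2$, let $G$ have no $C_{2\ell+1}$, and let $\sigma$ be a measure on $V(G)$ of total mass at most $1$. There is a random set $I\subseteq V(G)$ such that $G[I]$ is always sparse and, for every vertex $v$,*
$$\mathbb P(v\in I)\ge\frac1{2(\ell+1)}\max\Big\{\sigma(B_\ell(v)),\ \sqrt{\sigma(L_1(v))}\Big\}.$$

*Proof.* The case $\sigma=0$ is trivial. By scaling up, we may assume that $\sigma$ is a probability measure. Let $w_1,w_2,\dots$ be independent samples from $\sigma$.

Let $I_1=L_i(w_1)$, where $i$ is chosen independently and uniformly from $\{0,\dots,\ell\}$. By Lemma 3, $G[I_1]$ is sparse.

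For each vertex $v$, let $t(v)$ be the least $t$ with $w_t\in B_2(v)$, if there is one. Put $v$ in $I_2$ if $t(v)$ exists and $w_{t(v)}$ is adjacent to $v$. If $u,v\in I_2$ are adjacent, then $w_{t(u)}\in B_2(v)$, so $t(v)\le t(u)$. By symmetry, $t(u)=t(v)$. Thus every component of $G[I_2]$ lies in a single set $L_1(w_t)$, and $G[I_2]$ is sparse.

Let $I$ be $I_1$ or $I_2$, each with probability $1/2$. Fix $v$, and write $\alpha=\sigma(L_1(v))$ and $\beta=\sigma(B_\ell(v))$. Then $\mathbb P(v\in I_1)=\beta/(\ell+1)$, which suffices if $\alpha=0$. If $\alpha>0$, then also $\mathbb P(v\in I_2)=\alpha/\sigma(B_2(v))\ge\alpha/\beta$. The lemma follows because $\beta+\alpha/\beta\ge\max\{\beta,\sqrt\alpha\}$. ∎

## 3. States, and the proof of Theorem 2

Let $n=R_k(C_{2\ell+1})-1$. Fix a $k$-edge-colouring of $K_n$ with no monochromatic $C_{2\ell+1}$, and let $G_c$ be the graph of colour $c\in[k]$.

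A *state* $(U,S)$ consists of a set $U\subseteq V(K_n)$ and a *palette* $S(v)\subseteq[k]$ for each $v\in U$. Writing $U_c=\{v\in U:c\in S(v)\}$, we require the following for every colour $c$:

- no edge of $G_c$ joins $U_c$ to $U\setminus U_c$;
- $G_c[U\setminus U_c]$ is sparse.

The *initial state* has $U=V(K_n)$ and all palettes equal to $[k]$. The restriction of a state to a subset of $U$ is again a state. For $w\in U_c$, let $L_i^c(w)$ and $B_i^c(w)$ denote the layers and balls in $G_c[U_c]$. Note that $v\in L_i^c(w)$ if and only if $w\in L_i^c(v)$.

**The $(c,A,B)$-move.** Suppose that $A\subseteq B\subseteq U_c$, that $G_c[A]$ is sparse, and that $B$ contains every $G_c$-neighbour of $A$ in $U$. Delete $B\setminus A$, and remove $c$ from the palette of each vertex of $A$.

The result is a state. Indeed, no edge of colour $c$ joins $A$ to a surviving vertex outside $A$. So the first condition holds for $c$, and the graph in the second condition is a disjoint union of two sparse graphs. For the other colours we have only deleted vertices.

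**Lemma 5.** *Let $(U,S)$ be a state, and let $\nu$ be a probability measure on $U$ with $\nu(v)\le\eta$ for all $v$. Then*
$$\sum_{c\in[k]}\sum_{w\in U_c}\nu(w)\,\nu(L_1^c(w))\ge1-(4\ell k-1)\eta.$$

*Proof.* Sample $w$ and $v$ independently from $\nu$. The left side is the probability that $wv$ is an edge of some $G_c[U_c]$. If this fails, then either $w=v$ or $wv$ is an edge of some $G_c[U\setminus U_c]$.

The event $w=v$ has probability at most $\eta$. An orientation with out-degrees at most $2\ell-1$ shows that $wv$ is an edge of a given sparse graph with probability at most $2(2\ell-1)\eta$. Finally, $1+(4\ell-2)k\le4\ell k-1$. ∎

*Proof of Theorem 2.* Put $d=k^{1/\ell}$. Choose a state maximising
$$W=\sum_{v\in U}(1+d)^{-|S(v)|},$$
and let $\nu(v)=(1+d)^{-|S(v)|}/W$. Then $\nu(v)\le1/W$.

Fix $c$ and $w\in U_c$. Let $A_i$ be the union of the layers $L_j^c(w)$ with $j\le i$ and $j\equiv i\pmod 2$. The ball $B_{i+1}^c(w)$ is the disjoint union of $A_i$ and $A_{i+1}$. No edge of colour $c$ joins two distinct layers of the same parity, so $G_c[A_i]$ is sparse for $1\le i\le\ell$ by Lemma 3.

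The $(c,A_i,B_{i+1}^c(w))$-move cannot increase $W$. Therefore
$$(1+d)\nu(A_i)\le\nu(A_i)+\nu(A_{i+1})\le1\qquad(1\le i\le\ell).$$
Since $A_1=L_1^c(w)$, it follows that $(1+d)d^{\ell-1}\nu(L_1^c(w))\le1$. Lemma 5 now gives
$$1-\frac{4\ell k-1}{W}\le\frac{k}{(1+d)d^{\ell-1}}=\frac d{1+d}.$$
Hence $W\le(4\ell k-1)(1+d)$. The initial state shows that $W\ge n(1+d)^{-k}$, so $n+1\le4\ell k(1+d)^{k+1}$. ∎

## 4. The potential for Theorem 1

Fix $\ell\ge2$. We use constants $Q\ge1$ and $0<\varepsilon\le1/(100\ell)$. They depend only on $\ell$ and are chosen, in this order, at the end of Section 5.

**Convention.** From now on $k$ is sufficiently large in terms of $\ell$, $Q$ and $\varepsilon$. The constants in $O(\cdot)$ depend only on $\ell$, and not on $Q$ or $\varepsilon$. The notation $o(\cdot)$ refers to $k\to\infty$ with $\ell,Q,\varepsilon$ fixed, uniformly in everything else.

Put
$$a=\frac{\varepsilon}{\log k},\qquad q=1-a,\qquad \kappa_j=j^{1/\ell}\Big(\frac{k}{e^2j}\Big)^{Qa},\qquad \omega_j=\frac1{\kappa_1\cdots\kappa_j},$$
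with $\omega_0=1$. We have $\kappa_j=\kappa_1j^\gamma$, where $\gamma=1/\ell-Qa\in(0,1)$ and $\kappa_1\ge1$. So $\kappa_j$ is increasing and $\omega_j\le1$. Since $m(m-1)\cdots(m-j+1)\ge(m!)^{j/m}\ge(m/e)^j$, we also have
$$\frac{\omega_{m-j}}{\omega_m}\ge\Big(\frac{\kappa_m}{e}\Big)^j\qquad(0\le j\le m).\tag{1}$$

For a state $(U,S)$ and a set $P\subseteq[k]$, define
$$U^P=\{v\in U:S(v)=P\},\qquad z_P=\omega_{|P|}\,|U^P|,\qquad Z(U,S)=\sum_{P\subseteq[k]}z_P^{\,q}.$$
Let $Z_s$ be the maximum of $Z(U,S)$ over all states whose palettes have size at most $s$. A single vertex with empty palette shows that $Z_s\ge1$.

**Proposition 6.** *Let $\Delta=\lceil\sqrt k\,\rceil$. For suitable $Q$ and $\varepsilon$ and all sufficiently large $k$, every integer $s$ with $k/\log^3k\le s\le k$ satisfies*
$$Z_s\le k^5Z_{s-\Delta}.$$

*Proof of Theorem 1, assuming Proposition 6.* Applying the proposition at most $\sqrt k$ times gives $Z_k\le k^{5\sqrt k}Z_t$ for some $t$ with $1\le t<k/\log^3k$.

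Consider a state whose palettes have size at most $t$. It has at most $(k+1)^t$ nonempty classes $U^P$. Inside such a class, the edges with colours outside $P$ form a union of at most $k$ sparse graphs. This union has average degree at most $(4\ell-2)k$. By Turán's theorem, some subset of $U^P$ of size at least $|U^P|/(4\ell k)$ spans only colours in $P$. Theorem 2 therefore gives
$$z_P^{\,q}\le|U^P|\le4\ell k\,R_t(C_{2\ell+1})\le k^{O(t)}.$$
Hence $Z_t\le k^{O(t)}$, and so $\log Z_k=O(k/\log^2k)$.

The initial state shows that $n\omega_k\le Z_k^{1/q}$. Also
$$\frac1{\omega_k}=(k!)^{1/\ell}\Big(\frac{k^k}{e^{2k}k!}\Big)^{Qa}\le(k!)^{1/\ell}e^{-Qak}.$$
Therefore
$$n\le(k!)^{1/\ell}\exp\Big(-\frac{Q\varepsilon k}{\log k}+O\Big(\frac{k}{\log^2k}\Big)\Big).$$
Theorem 1 follows with $\delta_\ell=Q\varepsilon/2$. ∎

## 5. Proof of Proposition 6

Suppose that $Z_s>k^5Z_{s-\Delta}$, and fix a state $(U,S)$ attaining $Z:=Z_s$. For each nonempty class $U^P$, let $\nu_P$ be the uniform probability measure on $U^P$. Define a probability measure on $U$ by
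$$\nu=\sum_P\frac{z_P^{\,q}}{Z}\,\nu_P.$$

Call a palette *large* if its size exceeds $s-\Delta$. We have $z_P^{\,q}\le|U^P|$ and $Z>k^5$. Moreover, the vertices whose palettes are not large form a state of potential at most $Z_{s-\Delta}$. Hence
$$\nu(v)\le k^{-5}\ \text{ for all }v,\qquad \nu\{v:S(v)\text{ is not large}\}\le k^{-5}.\tag{2}$$

Put
$$\kappa=\kappa_{s-\Delta},\qquad \rho_i=\kappa^{\,i-\ell-1},\qquad \Lambda=\log(k/s)\in[0,\,3\log\log k].$$
Since $\Delta/s=o(a)$, the definition of $\kappa$ gives
$$\log(s\rho_1)=\ell Qa\,(2-\Lambda)+o(a).\tag{3}$$
In particular, $s\rho_1=1+o(1)$ and $\kappa=k^{1/\ell+o(1)}$, so $1/\kappa=o(a)$.

Write $x_c=\nu(U_c)$, so that $\sum_cx_c\le s$. A *pair* will always mean $(w,c)$ with $w\in U_c$. Put $p(w,c)=\nu(L_1^c(w))$. Lemma 5 and (2) give
$$\sum_{(w,c)}\nu(w)\,p(w,c)\ge1-k^{-3}.\tag{4}$$

### Step 1. The inequality given by one move

For $v\in U^P$ and $c\in P$, put $r_c(v)=z_{P\setminus\{c\}}/z_P$. Then
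$$\sum_{v\in U_c}\nu(v)\,r_c(v)^q\le\sum_{P\ni c}\frac{z_{P\setminus\{c\}}^{\,q}}{Z}=1-x_c.\tag{5}$$
Call $v\in U_c$ *good for $c$* if $S(v)$ is large and $r_c(v)^q\le k^5$. By (2) and (5), the vertices of $U_c$ that are not good for $c$ have total measure at most $2k^{-5}$.

Fix a pair $(w,c)$. Write $L_i=L_i^c(w)$ and $b_i=\nu(B_i^c(w))$. Let $L_i^*$ be the set of vertices of $L_i$ that are good for $c$. We claim that
$$b_{i+1}\ge q\kappa\sum_{v\in L_i^*}\nu(v)\Big(r_c(v)+\kappa\,\nu_{S(v)}(L_i)\Big)^{-a}\qquad(1\le i\le\ell).\tag{6}$$

To prove this, make the $(c,L_i,B_{i+1}^c(w))$-move, which Lemma 3 allows. Consider a nonempty class $U^P$ with $c\in P$, and put
$$\alpha=\nu_P(L_i),\qquad\beta=\nu_P(B_{i+1}^c(w)),\qquad r=z_{P\setminus\{c\}}/z_P.$$
The move replaces $z_P$ by $(1-\beta)z_P$, and it replaces $z_{P\setminus\{c\}}$ by $(r+\kappa_{|P|}\alpha)z_P$. The sets $\{P,P\setminus\{c\}\}$ are disjoint for distinct $P\ni c$, and no other class changes. So the total change in the potential, divided by $Z$, is the sum over these $P$ of
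$$\nu(U^P)\Big[(1-\beta)^q-1+(r+\kappa_{|P|}\alpha)^q-r^q\Big].$$

We always have $(1-\beta)^q-1\ge-\beta$ and $(r+\kappa_{|P|}\alpha)^q-r^q\ge0$. If $P$ is large and $\alpha>0$, then $\kappa_{|P|}\ge\kappa$, and concavity gives
$$(r+\kappa_{|P|}\alpha)^q-r^q\ge(r+\kappa\alpha)^q-r^q\ge q\kappa\alpha\,(r+\kappa\alpha)^{-a}.$$
By maximality the total change is at most $0$. This proves (6).

### Step 2. Crude consequences

For $v\in L_i^*$, the quantity in parentheses in (6) lies in $(0,k^7]$. Since $k^{7a}=e^{7\varepsilon}$, we get
$$\nu(L_i^*)\le e^{8\varepsilon}\,b_{i+1}/\kappa\qquad(1\le i\le\ell).$$
Sum this over the layers $1,\dots,i-1$, and add the measure of $w$ and of the vertices that are not good for $c$. This gives $b_{i-1}=O(b_i/\kappa+k^{-5})$. Hence, for $1\le i\le\ell$,
$$\nu(L_i^*)\ge\big(1-O(1/\kappa)\big)b_i-O(k^{-5}),\tag{7}$$
and therefore
$$b_i\le e^{9\varepsilon}\,b_{i+1}/\kappa+O(k^{-5}).\tag{8}$$
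We have $b_{\ell+1}\le x_c$ and $e^{9\ell\varepsilon}<1.1$. Iterating (8) shows that every pair satisfies
$$b_i\le e^{9\ell\varepsilon}x_c\rho_i+O(k^{-5})\le2\rho_i\qquad(1\le i\le\ell).\tag{9}$$

Substitute the case $i=1$ into (4). This gives
$$1-k^{-3}\le e^{9\ell\varepsilon}\rho_1\sum_cx_c^2+O(k^{-4}).$$
Thus $\sum_cx_c^2\ge(1-10\ell\varepsilon)s$. As $\sum_c x_c\le s$, we obtain
$$\sum_cx_c(1-x_c)\le10\ell\varepsilon s.\tag{10}$$

Call a pair $(w,c)$ *full* if $p(w,c)\ge\rho_1/2$. Iterating (8) also gives $b_1\le1.1\,\kappa^{1-i}b_i+O(k^{-5})$ for $1\le i\le\ell+1$. So a full pair has $b_i\ge0.4\rho_i$ in this range. By (7), every full pair satisfies
$$x_c\ge\tfrac13,\qquad \nu(L_i^*)\ge\big(1-O(1/\kappa)\big)b_i\ge\tfrac13\rho_i\quad(1\le i\le\ell).\tag{11}$$

### Step 3. A random full pair

Put
$$M=\sum_{(w,c)\text{ full}}\frac{\nu(w)}s,\qquad F=\sum_{(w,c)\text{ full}}\nu(w)\,p(w,c).$$
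The sum of $\nu(w)/s$ over all pairs is at most $1$, and a pair that is not full has $s\,p(w,c)\le0.6$. So (4) gives $F\ge1-k^{-3}-0.6(1-M)$. It follows that $F\ge1/3$ and $F\ge M-k^{-3}$. Hence $M/F\le1+3k^{-3}$.

Choose a full pair $(w,c)$ at random, with probability $\nu(w)p(w,c)/F$. By Jensen's inequality,
$$\mathbb E\log\frac1{s\,p(w,c)}\le\log\mathbb E\,\frac1{s\,p(w,c)}=\log\frac MF\le3k^{-3}.\tag{12}$$

Given $(w,c)$, for each $1\le i\le\ell$ choose $v_i$ from $\nu$ conditioned on $L_i^*$. Define
$$Y_i=r_c(v_i),\qquad T_i=\nu_{S(v_i)}\big(L_i^c(w)\big),\qquad X_i=Y_i+\kappa T_i>0.$$
By (6), (11) and Jensen's inequality, every full pair satisfies
$$\log\frac{b_{i+1}}{b_i}\ge\log\kappa-2a-a\,\mathbb E[\log X_i\mid w,c].$$
Here we used $\log q-O(1/\kappa)\ge-2a$. Sum over $i$, and use $b_{\ell+1}\le1$ and $b_1\ge p(w,c)$. This gives
$$\log\frac1{s\,p(w,c)}\ge-\log(s\rho_1)-2\ell a-a\sum_{i=1}^\ell\mathbb E[\log X_i\mid w,c].$$
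Taking expectations and applying (3) and (12), we conclude that
$$\sum_{i=1}^\ell\mathbb E\log X_i\ge\ell Q(\Lambda-2)-2\ell-1.\tag{13}$$

We will contradict (13) by bounding $Y_i$ and $T_i$ from above. By (9), (11) and $F\ge1/3$, the probability that the random triple $(w,c,v_i)$ takes a particular value $(w,c,v)$ is at most
$$\frac{18\rho_1}{\rho_i}\,\nu(w)\,\nu(v).\tag{14}$$
It is zero unless $w\in L_i^c(v)$, $x_c\ge1/3$ and $S(v)$ is large.

Sum (14) over $w$, using the bound $\nu(L_i^c(v))\le2\rho_i$ from (9). Then (5) and (10) give
$$\mathbb E\,Y_i^{\,q}\le36\rho_1\sum_{c:\,x_c\ge1/3}(1-x_c)\le36\rho_1\cdot30\ell\varepsilon s=O(\varepsilon).\tag{15}$$

### Step 4. Layers occupy little of a palette class

Define
$$g_1(t)=\log\big(1+\kappa\sqrt t\,\big),\qquad g_i(t)=\log(1+\kappa t)\quad(2\le i\le\ell).$$
These functions are increasing and concave on $[0,1]$, and they vanish at $0$. We claim that
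$$\mathbb E\,g_i(T_i)=O(1+\Lambda)\qquad(1\le i\le\ell).\tag{16}$$
The proof compares $(U,S)$ with states obtained by keeping part of a single class and removing many colours at once.

Fix $i$ and a large palette $P$ with $U^P\ne\emptyset$. For each $c\in P$, define a measure on $U_c$ by
$$\sigma_c(w)=\frac{\nu(w)}{2\rho_i}\,\nu_P\big(L_i^c(w)\big).$$
By the symmetry of distance and (9), its total mass is
$$\sum_{v\in U^P}\nu_P(v)\,\frac{\nu(L_i^c(v))}{2\rho_i}\le1.$$
Apply Lemma 4 to $G_c[U_c]$ and $\sigma_c$, independently for each $c\in P$. This gives random sets $I_c$. Put $\pi_c(v)=\mathbb P(v\in I_c)$.

For $v\in U^P$ and $c\in P$, let
$$h_c(v)=\sum_{w\in L_i^c(v)}\frac{\nu(w)}{2\rho_i}\,g_i\Big(\nu_P\big(L_i^c(w)\big)\Big).$$
The coefficients $\nu(w)/(2\rho_i)$ in this sum add up to at most $1$. Concavity and $g_i(0)=0$ therefore give $h_c(v)\le g_i\big(\sigma_c(L_i^c(v))\big)$. By Lemma 4,
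$$e^{h_c(v)}\le1+2(\ell+1)\kappa\pi_c(v)\le4e(\ell+1)\cdot\frac{1+\kappa\pi_c(v)/e}{2}.\tag{17}$$

Let $J$ be a uniformly random subset of $P$, independent of the sets $I_c$. Put
$$U'=U^P\cap\bigcap_{c\in J}I_c,$$
and give every vertex of $U'$ the palette $P\setminus J$. This is a state, because all its palettes are equal and $G_c[U']$ is sparse both for $c\in J$ and for $c\notin P$. Maximality of $Z$ gives
$$\omega_{|P|-|J|}\,|U'|\le Z^{1/q}=\omega_{|P|}\,|U^P|\,\nu(U^P)^{-1/q}.$$
By (1) and $q\ge1/2$, this implies $(\kappa/e)^{|J|}\,\nu_P(U')\le\nu(U^P)^{-2}$. Taking the expectation over $J$ and the sets $I_c$, we get
$$\sum_{v\in U^P}\nu_P(v)\prod_{c\in P}\frac{1+\kappa\pi_c(v)/e}{2}\le\nu(U^P)^{-2}.$$
Now take logarithms and use Jensen's inequality, (17) and $|P|\le s$. The result is
$$\sum_{v\in U^P}\nu_P(v)\sum_{c\in P}h_c(v)\le O(s)+2\log\frac1{\nu(U^P)}.\tag{18}$$

There are at most $(ek/s)^s$ palettes of size at most $s$. The entropy $\sum_P\nu(U^P)\log(1/\nu(U^P))$ is therefore at most $s(1+\Lambda)$. Multiply (18) by $\nu(U^P)$ and sum over the large palettes $P$. Together with (14), this gives
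$$\mathbb E\,g_i(T_i)\le36\rho_1\sum_{v:\,S(v)\text{ large}}\nu(v)\sum_{c\in S(v)}h_c(v)=O\big(\rho_1s\,(1+\Lambda)\big).$$
Since $\rho_1s=1+o(1)$, this proves (16).

### Step 5. The contradiction

Write $\log^+x=\max\{\log x,0\}$. We have $(1+y)^q\le1+y^q$ for $y\ge0$, and $T_1\le\sqrt{T_1}$. Hence
$$\log^+X_i\le\log(1+Y_i)+\log(1+\kappa T_i)\le Y_i^{\,q}/q+g_i(T_i).$$
By (15) and (16), there is a constant $C_0\ge1$, depending only on $\ell$, such that
$$\sum_{i=1}^\ell\mathbb E\log^+X_i\le C_0(1+\Lambda).\tag{19}$$

Next we show that $X_1$ is often small. Markov's inequality and (15) give
$$\mathbb P\big(Y_1>\sqrt\varepsilon\big)\le\varepsilon^{-q/2}\,\mathbb E\,Y_1^{\,q}=O(\sqrt\varepsilon).$$
The square root in $g_1$, together with (16), gives
$$\mathbb P\big(\kappa T_1>\sqrt\varepsilon\big)\le\frac{O(1+\Lambda)}{\log\big(1+\varepsilon^{1/4}\sqrt\kappa\,\big)}=o(1),$$
because $\Lambda\le3\log\log k$ and $\kappa=k^{1/\ell+o(1)}$. So if $\varepsilon$ is small enough in terms of $\ell$, then $X_1\le2\sqrt\varepsilon<1$ with probability at least $1/2$. Combining this with (19), we get
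$$\sum_{i=1}^\ell\mathbb E\log X_i\le C_0(1+\Lambda)-\frac12\log\frac1{2\sqrt\varepsilon}.\tag{20}$$

Choose $Q=C_0$, which is possible because $C_0$ does not depend on $Q$ or $\varepsilon$. Since $\Lambda\ge0$, the inequalities (13) and (20) imply
$$\frac12\log\frac1{2\sqrt\varepsilon}\le(2\ell+1)(C_0+1).$$
This is false once $\varepsilon$ is small enough in terms of $\ell$. The contradiction proves Proposition 6, and with it Theorem 1. ∎
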